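\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\title[Pattern statistics of random products]{Pattern statistics of products of random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_\sigma$ count the occurrences of a pattern $\sigma\in\Sym_k$. We construct orthogonal forms of the irreducible representations of the symmetric groups in which the Fourier transform of $N_\sigma$ is expressed, with explicit product coefficients, by the matrices that represent $\sigma$. For all patterns and all $n$, this decomposes the mean of $N_\sigma$ over the conjugacy classes of $\Sn$ into irreducible characters. It also gives the expected value of $N_\sigma$ on random products whose factors need not be conjugation invariant. As applications, we prove the nonnegativity conjecture of Gaetz and Pierson, obtain the optimal upper bound $k-1$ for the real roots of their polynomials, and diagonalise the limiting covariance matrix of the normalised pattern counts for every $k$, which Even-Zohar had done for $k\le 6$.
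\end{abstract}

\maketitle

\section{Introduction}
Let $\gamma_1,\ldots,\gamma_t$ be independent random elements of the group $\Sn$ of permutations of $[n]=\{1,\ldots,n\}$. We are interested in the expected values of the following statistics on the product $\gamma_1\cdots\gamma_t$.

\begin{definition}
Let $\sigma\in\Sym_k$ and $\pi\in\Sn$, where $k\le n$. We denote by $N_\sigma(\pi)$ the number of sequences $i_1<\cdots<i_k$ such that $\pi(i_1),\ldots,\pi(i_k)$ are in the same relative order as $\sigma(1),\ldots,\sigma(k)$. Averaging $N_\sigma$ over each conjugacy class gives the {\em mean statistic} $\av{N_\sigma}$. Its expansion in irreducible characters is written
\[
\av{N_\sigma}=\sum_{\lambda\vdash n}a_\lambda(\sigma)\chi^\lambda .
\]
\end{definition}

Hultman \cite{hultman} showed that the expected value of a statistic on a random product is an inner product of mean statistics, provided that either the statistic or the distribution of the product is a class function. He decomposed the means of several statistics, among them the inversion number $N_{21}$. Gill \cite{gill} treated patterns of length three. Gaetz and Ryba \cite{GR} proved that $a_\lambda(\sigma)$ is eventually a polynomial in $n$ if only the first row of $\lambda$ grows. Hamaker and Rhoades \cite{HR} expand the means of a large class of statistics as signed sums over ribbon tilings.

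For the increasing pattern $\id_k$, Gaetz and Pierson \cite{GP} conjectured that $a_\lambda(\id_k)\ge0$ and that the corresponding polynomials are real-rooted with all roots less than $k$. They proved this when at most two boxes of $\lambda$ lie below the first row. Iskander \cite{iskander} found closed forms in $n$ and $k$ for each of these polynomials, disproved real-rootedness, and established further cases of nonnegativity. In another direction, Janson, Nakamura and Zeilberger \cite{JNZ} and Even-Zohar \cite{EZ} studied the covariances of the $N_\sigma$ on a uniformly random permutation. Even-Zohar found representation matrices that diagonalise the normalised limiting covariance matrix for $k\le6$, leaving larger $k$ open.

The mean statistic records only the traces of the Fourier transform of $N_\sigma$. We compute the whole transform. Our main result, Theorem \ref{th:main}, provides orthogonal matrix representations $R^\lambda$ such that, for every $\sigma\in\Sym_k$,
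\[
\sum_{\pi\in\Sn}N_\sigma(\pi)R^\lambda_{xy}(\pi)=\sum_{\rho\vdash k}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)}\;R^\rho_{xy}(\sigma).
\]
Each nonzero weight $W^\lambda_\rho(x)$ is an explicit product of linear factors in contents and their reciprocals.

The method comes from card shuffling. Reiner, Saliola and Welker \cite{RSW} studied the operators $\sum_\pi N_{\id_k}(\pi)\pi$, whose eigenvalues were determined in \cite{DS,lafreniere,BCGS}. Our bases are normalisations of the eigenvectors that Dieker and Saliola \cite{DS} construct by lifting along horizontal strips. Young's seminormal form and Jucys--Murphy elements were used for such liftings in \cite{ABCCL}. The additional point here is that, in orthonormal bases, the lifting maps themselves are diagonal with explicit entries. This is what gives access to arbitrary patterns. The bare inequality $a_\lambda(\id_k)\ge 0$ also follows quickly from the semidefiniteness noted in \cite{RSW}, a connection which seems to have been overlooked. The bound on real roots needs a further argument.

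Section \ref{se:prelim} contains preliminaries, and the main theorem is proved in Section \ref{se:main}. In Section \ref{se:mean} we decompose $\av{N_\sigma}$ for all $\sigma$ and compute expected values on random products. The result is a closed formula when the factors are conjugation invariant, random-to-random shuffles, or mixtures of these. For arbitrary factors it contains a matrix product. Section \ref{se:increasing} proves the nonnegativity conjecture and the optimal root bound, and Section \ref{se:cov} diagonalises the covariance matrix for all $k$. Examples are collected in Section \ref{se:examples}. We treat classical patterns only, so the results of \cite{hultman} on descents and the major index are not generalised here.

\section{Symmetric group representations}\label{se:prelim}
Partitions are identified with Young diagrams. The box in row $i$ and column $j$ has {\em content} $j-i$. We write $\rho\lessdot\lambda$ if $\lambda/\rho$ is a single box, and then $c(\lambda/\rho)$ is its content. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, possibly empty, that is, if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The boxes of a horizontal strip have distinct contents, and two of them have consecutive contents only if they are neighbours in a row. We identify such a strip with its set of contents.

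Removing the first row of $\lambda$ leaves $\lambda^-$, and $\alpha[n]$ is the partition of $n$ with $\alpha[n]^-=\alpha$. Finally, $(u)_j=u(u-1)\cdots(u-j+1)$, and $\Delta$ is the forward difference operator in the variable $u$.

Permutations are composed from right to left, and $\Sym_{n-1}\subseteq\Sn$ is the stabiliser of $n$. Let $S^\lambda$ be the irreducible real $\Sn$-module with character $\chi^\lambda$ and dimension $f^\lambda$. The corresponding central idempotent is $z_\lambda=\frac{f^\lambda}{n!}\sum_\pi\chi^\lambda(\pi)\pi$.

We use Young's orthogonal form; see e.g.\ \cite{OV}. The module $S^\lambda$ has an invariant inner product and an orthonormal basis indexed by standard tableaux. For $\rho\lessdot\lambda$, adding the entry $n$ defines an isometric $\Sym_{n-1}$-embedding $\iota_{\lambda\rho}:S^\rho\to S^\lambda$, and $S^\lambda$ is the orthogonal sum of the images. Let $J_n=\sum_{i<n}(i\;n)$ and $s=(n-1\;\,n)$. Then $J_n\iota_{\lambda\rho}=c(\lambda/\rho)\iota_{\lambda\rho}$. If $\nu\lessdot\rho\lessdot\lambda$ and $q=c(\lambda/\rho)-c(\rho/\nu)$, then $q\neq0$ and
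\begin{equation}\label{eq:young}
s\,\iota_{\lambda\rho}\iota_{\rho\nu}=q^{-1}\iota_{\lambda\rho}\iota_{\rho\nu}+\sqrt{1-q^{-2}}\;\iota_{\lambda\tau}\iota_{\tau\nu}.
\end{equation}
Here $\tau$ is the other partition strictly between $\nu$ and $\lambda$. It exists exactly when $|q|\ge2$; otherwise the last term is omitted.

A star denotes adjoints, and also the linear map $\pi\mapsto\pi^{-1}$ on $\R\Sn$. Let $g_i\in\Sn$ be the permutation that sends $n$ to $i$ and is increasing on $[n-1]$. Put
\[
b_n=g_1+\cdots+g_n,\qquad b_0=0,\qquad U_n(\sigma)=\sum_{\pi\in\Sn}N_\sigma(\pi)\pi,
\]
and extend $U_n$ linearly to $\R\Sym_k$. Versions of the following relations appear in \cite{RSW,DS,ABCCL}.

\begin{lemma}\label{le:relations}
For $\sigma\in\Sym_k$ and $n\ge k$,
\begin{equation}\label{eq:factor}
(n-k)!\,U_n(\sigma)=b_n\cdots b_{k+1}\,\sigma\,b_{k+1}^*\cdots b_n^*.
\end{equation}
For $n\ge2$, we have $b_nb_{n-1}s=b_nb_{n-1}$ and
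\begin{equation}\label{eq:commute}
b_n^*b_n=n+J_n+b_{n-1}sb_{n-1}^*.
\end{equation}
\begin{proof}
If $k=n-1$, then $g_j\sigma g_i^{-1}$ is the unique permutation that maps $i$ to $j$ and has the pattern $\sigma$ in the remaining positions. This proves \eqref{eq:factor} for $k=n-1$. The general case follows since the entries outside an occurrence can be deleted in $(n-k)!$ orders.

The element $b_nb_{n-1}$ is the sum of all permutations that are increasing on $[n-2]$, so right multiplication by $s$ fixes it.

For $p,q\in[n-1]$, let $\pi_{p,q}$ map $n$ to $p$ and $q$ to $n$ and be increasing elsewhere. Then $b_{n-1}sb_{n-1}^*=\sum_{p,q}\pi_{p,q}$ and $\pi_{p,p}=(p\;n)$. On the other hand, $g_i^{-1}g_j$ equals the identity if $j=i$, $\pi_{j,i-1}$ if $j<i$, and $\pi_{j-1,i}$ if $j>i$. Thus $\pi_{p,q}$ arises once if $p\ne q$ and twice if $p=q$, which gives \eqref{eq:commute}.
\end{proof}
\end{lemma}

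For disjoint finite sets of numbers $A$ and $B$, define
\[
\Theta(A,B)=\prod_{a\in A,\;b\in B}\frac{a-b+1}{a-b}.
\]
We need three identities of a kind familiar from the theory of symmetric functions.

\begin{lemma}\label{le:identities}
Let $Y=\{y_1,\ldots,y_N\}$ be a set of $N$ numbers. Then
\begin{gather}
\sum_{\tau\in\Sym_N}\prod_{i>j}\frac{y_{\tau(i)}-y_{\tau(j)}+1}{y_{\tau(i)}-y_{\tau(j)}}=N!,\label{eq:id1}\\
\sum_{A\subseteq Y}(u)_{N-|A|}\,\Theta(A,Y\setminus A)\prod_{y\in A}y=\prod_{y\in Y}(u+y),\label{eq:id2}
\end{gather}
and, if $N\ge1$,
\begin{equation}\label{eq:id3}
\sum_{A\subseteq Y}(-1)^{|A|}\,\Theta(A,Y\setminus A)\prod_{y\in A}y\prod_{y\in Y\setminus A}(y+N-1)=0.
\end{equation}
\begin{proof}
Let $V=\prod_{i>j}(y_i-y_j)$. Multiplied by $V$, the left side of \eqref{eq:id1} is the antisymmetrisation of $\prod_{i>j}(y_i-y_j+1)$. Only the top degree part $V$ survives antisymmetrisation, so \eqref{eq:id1} follows.

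We have $V=\det(p_d(y_i))$, with $1\le i\le N$ and $0\le d<N$, for any monic polynomials $p_d$ of degree $d$. Adding $1$ to the elements of $A$ turns $V$ into $V\Theta(A,Y\setminus A)$. Choose $p_d(y)=y(y+1)\cdots(y+d-1)$, so that $yp_d(y+1)=p_{d+1}(y)$. Multilinearity gives
\[
V\sum_{A}z^{N-|A|}\,\Theta(A,Y\setminus A)\prod_{y\in A}y=\det\bigl(zp_d(y_i)+p_{d+1}(y_i)\bigr)=\sum_{l=0}^Nz^lV_l,
\]
where $V_l$ is the determinant formed from $p_0,\ldots,p_N$ with $p_l$ omitted. Expanding the Vandermonde determinant of $-u,y_1,\ldots,y_N$ along its first row gives $V\prod_i(u+y_i)=\sum_l(u)_lV_l$. This proves \eqref{eq:id2}.

Similarly, $V$ times the left side of \eqref{eq:id3} is
\[
\det\bigl((y_i+N-1)y_i^d-y_i(y_i+1)^d\bigr).
\]
The $N$ polynomials in this determinant have degree at most $N-2$, so they are linearly dependent.
\end{proof}
\end{lemma}

\section{Pattern statistics and irreducible representations}\label{se:main}
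We begin with the weights that appear in the main theorem.

\begin{definition}
For $\mu\prec\rho$, let
\[
w_{\rho/\mu}(y)=(y+|\mu|+1)\prod_{c\in\rho/\mu}\frac{y-c+1}{y-c}.
\]
If $\mu\subseteq\rho\subseteq\lambda$ and $\mu\prec\lambda$, put
\[
W^\lambda_{\rho/\mu}=\prod_{c\in\lambda/\rho}w_{\rho/\mu}(c)=\Theta(\lambda/\rho,\rho/\mu)\prod_{c\in\lambda/\rho}(c+|\mu|+1).
\]
For all other triples, put $W^\lambda_{\rho/\mu}=0$.
\end{definition}

In the first case $W^\lambda_{\rho/\mu}>0$. Indeed, every content in $\lambda/\mu$ is at least $-|\mu|$, and no box of $\lambda/\rho$ is the left neighbour of a box of $\rho/\mu$. Conversely, if a subset $A$ of the strip $Y=\lambda/\mu$ is not of the form $\lambda/\rho$, then there is $a\in A$ with $a+1\in Y\setminus A$, so $\Theta(A,Y\setminus A)=0$. Hence sums over subsets of a strip, as in Lemma \ref{le:identities}, reduce to sums over intermediate partitions.

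\begin{lemma}\label{le:partial}
Suppose $\mu\prec\rho\lessdot\lambda\vdash n$, and let $c=c(\lambda/\rho)$. Then
\[
W^\lambda_{\rho/\mu}=n+c+\sum_{\nu\lessdot\rho}\frac{W^\rho_{\nu/\mu}}{c-c(\rho/\nu)}.
\]
\begin{proof}
The product defining $w_{\rho/\mu}$ telescopes along each row of $\rho/\mu$. Its poles are therefore simple and lie at the points $c(\rho/\nu)$ with $\mu\subseteq\nu\lessdot\rho$. The residue at such a point is $w_{\nu/\mu}(c(\rho/\nu))=W^\rho_{\nu/\mu}$. Moreover, $w_{\rho/\mu}(y)=y+n+O(1/y)$ at infinity. Thus the right side of the assertion is $w_{\rho/\mu}(c)$.

If $\mu\prec\lambda$, we are done. Otherwise the box $\lambda/\rho$ lies directly below a box of $\rho/\mu$, which has content $c+1$. The left neighbour of the latter box, if there is one, has a box of $\rho$ below it and so is not in $\rho/\mu$. Hence $c+1\in\rho/\mu$ and $c\notin\rho/\mu$, whence $w_{\rho/\mu}(c)=0=W^\lambda_{\rho/\mu}$.
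\end{proof}
\end{lemma}

For each partition $\mu$, fix an orthonormal basis $K_\mu$ of the kernel of $b_{|\mu|}^*$ on $S^\mu$. We regard the sets $K_\mu$ as disjoint and say that $x\in K_\mu$ has {\em shape} $\mu$. For such $x$, write $W^\lambda_\rho(x)=W^\lambda_{\rho/\mu}$. Set
\[
X_\lambda=\bigcup_{\mu\prec\lambda}K_\mu,\qquad B_{\lambda\rho}=b_n\iota_{\lambda\rho}:S^\rho\to S^\lambda\quad(\rho\lessdot\lambda\vdash n).
\]

\begin{theorem}\label{th:basis}
The modules $S^\lambda$ have orthonormal bases $(v^\lambda_x)_{x\in X_\lambda}$ such that, whenever $\rho\lessdot\lambda$,
\begin{equation}\label{eq:lift}
B_{\lambda\rho}v^\rho_x=\sqrt{W^\lambda_\rho(x)}\;v^\lambda_x
\qquad\text{and}\qquad
B_{\lambda\rho}^*v^\lambda_x=\sqrt{W^\lambda_\rho(x)}\;v^\rho_x
\end{equation}
for all $x$. Here $v^\lambda_x$ is interpreted as $0$ if $x\notin X_\lambda$.
\begin{proof}
The second identity follows from the first by taking adjoints. We use induction on $n=|\lambda|$, the cases $n\le1$ being clear. Let $n\ge2$ and $\rho\lessdot\lambda$, and write $c=c(\lambda/\rho)$. Insert \eqref{eq:commute} between $\iota_{\lambda\rho}^*$ and $\iota_{\lambda\rho}$ and apply \eqref{eq:young}. Since $b_{n-1}$ commutes with these maps, we get
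\begin{equation}\label{eq:diag}
B_{\lambda\rho}^*B_{\lambda\rho}=n+c+\sum_{\nu\lessdot\rho}\frac{B_{\rho\nu}B_{\rho\nu}^*}{c-c(\rho/\nu)}.
\end{equation}
Suppose also $\tau\lessdot\lambda$ with $\tau\ne\rho$. Let $\nu=\rho\cap\tau$ and $q=c-c(\rho/\nu)$, so that $|q|\ge2$. The same computation gives
\begin{equation}\label{eq:offdiag}
B_{\lambda\tau}^*B_{\lambda\rho}=\sqrt{1-q^{-2}}\;B_{\tau\nu}B_{\rho\nu}^*.
\end{equation}
Multiplying \eqref{eq:young} on the left by $b_nb_{n-1}=b_nb_{n-1}s$ gives
\begin{equation}\label{eq:square}
(1-q^{-1})B_{\lambda\rho}B_{\rho\nu}=\sqrt{1-q^{-2}}\;B_{\lambda\tau}B_{\tau\nu}.
\end{equation}

By induction, $B_{\rho\nu}B_{\rho\nu}^*v^\rho_x=W^\rho_\nu(x)v^\rho_x$ for every $\nu\lessdot\rho$. Hence \eqref{eq:diag} and Lemma \ref{le:partial} show that
\begin{equation}\label{eq:norm}
B_{\lambda\rho}^*B_{\lambda\rho}v^\rho_x=W^\lambda_\rho(x)v^\rho_x\qquad(x\in X_\rho).
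\end{equation}
In particular, $B_{\lambda\rho}v^\rho_x=0$ if $x\notin X_\lambda$.

Now let $x\in X_\lambda$ have shape $\mu\ne\lambda$. Choose $\rho$ with $\mu\subseteq\rho\lessdot\lambda$ and define
\[
v^\lambda_x=W^\lambda_\rho(x)^{-1/2}B_{\lambda\rho}v^\rho_x.
\]
This is a unit vector by \eqref{eq:norm}. If $\tau$ is another choice, then $\mu\subseteq\nu=\rho\cap\tau$. By induction, $v^\rho_x$ and $v^\tau_x$ are positive multiples of $B_{\rho\nu}v^\nu_x$ and $B_{\tau\nu}v^\nu_x$. Both scalars in \eqref{eq:square} are positive, so the two choices give the same unit vector. Thus the first identity in \eqref{eq:lift} holds for all $\rho$.

If $x\ne y$, then $B_{\lambda\rho}v^\rho_x$ is orthogonal to $B_{\lambda\tau}v^\tau_y$. For $\rho=\tau$ this follows from \eqref{eq:norm}. For $\rho\neq\tau$ it follows from \eqref{eq:offdiag}, because $B_{\rho\nu}^*v^\rho_x$ and $B_{\tau\nu}^*v^\tau_y$ are multiples of $v^\nu_x$ and $v^\nu_y$. The vectors defined so far therefore form an orthonormal basis of $\sum_\rho B_{\lambda\rho}S^\rho=b_nS^\lambda$. The orthogonal complement of this space is the kernel of $b_n^*$, and we complete the basis by setting $v^\lambda_x=x$ for $x\in K_\lambda$.
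\end{proof}
\end{theorem}

Let $R^\lambda(\pi)$ be the orthogonal matrix with entries $R^\lambda_{xy}(\pi)=\langle v^\lambda_x,\pi v^\lambda_y\rangle$, where $x,y\in X_\lambda$. For other indices this expression is zero.

\begin{theorem}\label{th:main}
Let $\sigma\in\Sym_k$, $\lambda\vdash n\ge k$ and $x,y\in X_\lambda$. Then
\[
\sum_{\pi\in\Sn}N_\sigma(\pi)R^\lambda_{xy}(\pi)=\sum_{\rho\vdash k}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)}\;R^\rho_{xy}(\sigma).
\]
\begin{proof}
For $g\in\R\Sym_{n-1}$, the element $b_ngb_n^*$ acts on $S^\lambda$ as $\sum_{\rho\lessdot\lambda}B_{\lambda\rho}\,g\,B_{\lambda\rho}^*$. Let $N=n-k$. By \eqref{eq:factor} and repeated use of \eqref{eq:lift}, the left side equals
\[
\frac1{N!}\sum_{\rho\vdash k}R^\rho_{xy}(\sigma)\sum_{\rho=\rho^0\lessdot\cdots\lessdot\rho^N=\lambda}\;\prod_{i=1}^N\sqrt{W^{\rho^i}_{\rho^{i-1}}(x)\,W^{\rho^i}_{\rho^{i-1}}(y)}.
\]
Only those $\rho\subseteq\lambda$ that contain the shapes of $x$ and $y$ contribute. Fix such a $\rho$ and a chain, and let $c_i=c(\rho^i/\rho^{i-1})$. By the definition of the weights,
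\[
\prod_{i=1}^NW^{\rho^i}_{\rho^{i-1}}(x)=W^\lambda_\rho(x)\prod_{i>j}\frac{c_i-c_j+1}{c_i-c_j},
\]
and the same holds for $y$. The last product is positive and does not depend on $x$, so it remains to show that its sum over all chains is $N!$.

An ordering $c_1,\ldots,c_N$ of the strip $\lambda/\rho$ fails to come from a chain only if some box precedes its left neighbour. Then $c_j=c_i+1$ for some $i>j$, and the product vanishes. We may thus sum over all orderings, and \eqref{eq:id1} completes the proof.
\end{proof}
\end{theorem}

We record two facts for later use. The first, due to Reiner, Saliola and Welker \cite{RSW}, concerns $d^\mu=|K_\mu|$. Theorem \ref{th:basis} gives $f^\lambda=\sum_{\mu\prec\lambda}d^\mu$. By Pieri's rule, this is the symmetric function identity $\sum_jp_1^j=(\sum_ih_i)(\sum_\mu d^\mu s_\mu)$. Multiplying by $\sum_i(-1)^ie_i$ yields
\[
d^\mu=\sum_i(-1)^if^{\mu/(1^i)}.
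\]
So $d^\mu$ counts the standard tableaux of shape $\mu$ for which the largest $i$ such that $1,\ldots,i$ lie in the first column is even. Consequently, $d^\mu=0$ if and only if $\mu$ is a nonempty row or a column of odd length.

Second, let $\mu\prec\lambda$ and $m=|\mu|\le k$. Apply \eqref{eq:id2} to the numbers $c+m+1$ for $c\in\lambda/\mu$, with $u-m$ in place of $u$. Newton's interpolation formula then gives
\begin{equation}\label{eq:newton}
\sum_{\rho\vdash k}W^\lambda_{\rho/\mu}=\frac1{(k-m)!}\,\Delta^{k-m}\prod_{c\in\lambda/\mu}(u+1+c)\,\bigg|_{u=m}.
\end{equation}
By Theorem \ref{th:main}, the matrix $R^\lambda(U_n(\id_k))$ is diagonal, and \eqref{eq:newton} is its entry at $x\in K_\mu$. This is another form of the eigenvalues found in \cite{DS,lafreniere,BCGS}.

\section{Mean statistics and random products}\label{se:mean}
For $\mu\prec\rho$, define the {\em partial character}
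\[
\psi^\rho_\mu=\sum_{x\in K_\mu}R^\rho_{xx}.
\]
Thus $\chi^\rho=\sum_{\mu\prec\rho}\psi^\rho_\mu$ and $|\psi^\rho_\mu(\sigma)|\le\psi^\rho_\mu(\id)=d^\mu$.

\begin{theorem}\label{th:mean}
For every $\sigma\in\Sym_k$ and $\lambda\vdash n\ge k$,
\[
a_\lambda(\sigma)=\frac1{n!}\sum_{\mu\prec\rho\vdash k}W^\lambda_{\rho/\mu}\,\psi^\rho_\mu(\sigma).
\]
\begin{proof}
We have $n!\,a_\lambda(\sigma)=\sum_\pi N_\sigma(\pi)\chi^\lambda(\pi)$. Sum Theorem \ref{th:main} over $x=y$.
\end{proof}
\end{theorem}

The pattern enters only through the numbers $\psi^\rho_\mu(\sigma)$, which do not depend on $n$. They are rational and can be computed from ordinary characters, without constructing any bases.

\begin{proposition}\label{pr:psi}
For $\mu\prec\rho\vdash k$ and $\sigma\in\Sym_k$,
\[
\psi^\rho_\mu(\sigma)=\frac1{W^\rho_{\mu/\mu}}\sum_{\nu\subseteq\mu,\;\nu\prec\rho}\frac{(-1)^{|\mu/\nu|}\,\Theta(\rho/\mu,\mu/\nu)}{\prod_{c\in\mu/\nu}(|\mu|+c)}\;\chi^\rho\bigl(\sigma\,U_k(z_\nu)\bigr).
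\]
\begin{proof}
By Theorem \ref{th:main}, $R^\rho(U_k(z_\nu))$ is diagonal with entries $W^\rho_\nu(x)$. Hence the right side is a linear combination of the $R^\rho_{xx}(\sigma)$. Let $x$ have shape $\eta$. For $\eta\subseteq\nu\subseteq\mu$, the definitions give
\[
\Theta(\rho/\mu,\mu/\nu)\,W^\rho_{\nu/\eta}=W^\rho_{\mu/\eta}\,W^\mu_{\nu/\eta}.
\]
The coefficient of $R^\rho_{xx}(\sigma)$ is therefore
\[
\frac{W^\rho_{\mu/\eta}}{W^\rho_{\mu/\mu}}\sum_{\eta\subseteq\nu\subseteq\mu}\frac{(-1)^{|\mu/\nu|}\,W^\mu_{\nu/\eta}}{\prod_{c\in\mu/\nu}(|\mu|+c)}.
\]
This is $1$ if $\eta=\mu$ and $0$ if $\eta\not\subseteq\mu$. If $\eta\subsetneq\mu$, it vanishes by \eqref{eq:id3}, applied to the numbers $c+|\eta|+1$ for $c\in\mu/\eta$.
\end{proof}
\end{proposition}

The dependence on $n$ factors completely. For $\mu\prec\rho$, put
\[
h_{\rho/\mu}=(\rho_1+|\mu|)!\prod_{c\in\rho/\mu}(\rho_1-c).
\]

\begin{lemma}\label{le:stable}
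Let $\alpha\vdash r$, $\mu\vdash m$ and $\rho\vdash k$. Then $W^{\alpha[n]}_{\rho/\mu}=0$ unless $\alpha\subseteq\mu\subseteq\rho$ and $\alpha\prec\rho$. If these conditions hold and $n\ge k+\alpha_1$, then
\[
\frac{W^{\alpha[n]}_{\rho/\mu}}{n!}=\frac{\prod_{c\in\alpha/\rho^-}w_{\rho/\mu}(c-1)}{h_{\rho/\mu}}\;(n+m-r)_{m-r}\prod_{c\in\rho/\mu}(n-r-c).
\]
This is a polynomial in $n$ of degree $k-r$ with positive leading coefficient.
\begin{proof}
The weight is nonzero exactly when
\[
n-r\ge\rho_1\ge\mu_1\ge\alpha_1\ge\rho_2\ge\mu_2\ge\alpha_2\ge\cdots.
\]
All inequalities but the first amount to the stated conditions. They imply $\rho_1\le k-r+\alpha_1$, so the first one holds when $n\ge k+\alpha_1$. The boxes of $\alpha[n]/\rho$ below the first row have the contents $c-1$ for $c\in\alpha/\rho^-$. The first row contributes the telescoping product
\[
\prod_{y=\rho_1}^{n-r-1}w_{\rho/\mu}(y)=\frac{(n-r+m)!}{(\rho_1+m)!}\prod_{c\in\rho/\mu}\frac{n-r-c}{\rho_1-c}.\qedhere
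\]
\end{proof}
\end{lemma}

Together with Theorem \ref{th:mean}, this gives an explicit polynomial $a^\alpha_\sigma(n)$ that equals $a_{\alpha[n]}(\sigma)$ for all $n\ge k+\alpha_1$. It is zero if $|\alpha|>k$. These are the polynomials of \cite{GR,GP}, where agreement is shown for $n\ge k+|\alpha|$.

We turn to random products. Call a random permutation $\gamma\in\Sn$ {\em diagonal} if every matrix $\E R^\lambda(\gamma)$ is diagonal, with an entry at $x$ that depends only on $\lambda$ and the shape $\mu$ of $x$. Denote this entry by $\beta_\gamma(\lambda,\mu)$. There are two basic examples.
\begin{itemize}
\item If $\gamma$ is conjugation invariant, then $\beta_\gamma(\lambda,\mu)=\E\chi^\lambda(\gamma)/f^\lambda$ by Schur's lemma.
\item Let $\gamma$ be the {\em random-to-random shuffle} which removes $n-l$ random cards from a deck and reinserts them at random. Its distribution is proportional to $N_{\id_l}$, so Theorem \ref{th:main} gives
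\[
\beta_\gamma(\lambda,\mu)=\frac{l!}{n!\binom nl}\sum_{\rho\vdash l}W^\lambda_{\rho/\mu}.
\]
The sum is evaluated in \eqref{eq:newton}.
\end{itemize}
Mixtures of diagonal distributions are again diagonal.

\begin{theorem}\label{th:expected}
Let $\sigma\in\Sym_k$, and let $\gamma_1,\ldots,\gamma_t\in\Sn$ be independent with arbitrary distributions. Put $M^\lambda=\E R^\lambda(\gamma_1)\cdots\E R^\lambda(\gamma_t)$. Then
\[
\E N_\sigma(\gamma_1\cdots\gamma_t)=\sum_{\lambda\vdash n}\frac{f^\lambda}{n!}\sum_{\rho\vdash k}\;\sum_{x,y\in X_\lambda}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)}\;R^\rho_{xy}(\sigma)M^\lambda_{xy}.
\]
If all $\gamma_i$ are diagonal, then
\[
\E N_\sigma(\gamma_1\cdots\gamma_t)=\sum_{\lambda\vdash n}\frac{f^\lambda}{n!}\sum_{\mu\prec\rho\vdash k}W^\lambda_{\rho/\mu}\,\psi^\rho_\mu(\sigma)\prod_{i=1}^t\beta_{\gamma_i}(\lambda,\mu).
\]
In both formulae, only partitions with $\lambda_1\ge n-k$ contribute.
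\begin{proof}
By the Schur orthogonality relations, Theorem \ref{th:main} is equivalent to
\begin{equation}\label{eq:inversion}
N_\sigma(\pi)=\sum_{\lambda\vdash n}\frac{f^\lambda}{n!}\sum_{\rho\vdash k}\;\sum_{x,y\in X_\lambda}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)}\;R^\rho_{xy}(\sigma)R^\lambda_{xy}(\pi).
\end{equation}
Substitute $\pi=\gamma_1\cdots\gamma_t$ and use independence. The last assertion follows from Lemma \ref{le:stable}.
\end{proof}
\end{theorem}

A product of pattern counts is a linear combination of pattern counts with coefficients independent of $n$, as one sees by grouping tuples of occurrences according to their union. Theorems \ref{th:mean} and \ref{th:expected} therefore determine all joint moments as well.

\section{Increasing subsequences}\label{se:increasing}
The first theorem of this section contains the nonnegativity assertion of \cite[Conjecture 1.4]{GP}, which is \cite[Conjecture 1.3]{iskander}.

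\begin{theorem}\label{th:positive}
Let $1\le k\le n$ and $\lambda\vdash n$. For all $\sigma\in\Sym_k$,
\[
|a_\lambda(\sigma)|\le a_\lambda(\id_k)=\frac1{n!}\sum_{\mu\prec\rho\vdash k}d^\mu\,W^\lambda_{\rho/\mu}.
\]
The coefficient $a_\lambda(\id_k)$ is zero if $\lambda_1<n-k$, if $\lambda^-=(k)$, or if $\lambda^-=(1^k)$ with $k$ odd. In all other cases it is positive. Moreover, the mean statistic of any product $N_{\id_{k_1}}\cdots N_{\id_{k_j}}$ is a nonnegative combination of irreducible characters.
\begin{proof}
The displayed statement follows from Theorem \ref{th:mean}. It shows that $a_\lambda(\id_k)>0$ if and only if some $\mu\prec\lambda$ has $|\mu|\le k$ and $d^\mu>0$. The unique smallest $\mu\prec\lambda$ is $\lambda^-$. This settles all cases except those where $r=|\lambda^-|<k$ and $d^{\lambda^-}=0$. In these, take $\mu=(r,1)$ if $\lambda^-=(r)$, and $\mu=(1^{r+1})$ if $\lambda^-=(1^r)$ with $r$ odd.

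For the last assertion, let $\xi_k$ be the sum of the strictly increasing tuples in the permutation module with orthonormal basis $[n]^k$. Then $N_{\id_k}(\pi)=\langle\xi_k,\pi\xi_k\rangle$. The product in question is thus $\langle\xi,\pi\xi\rangle$ with $\xi=\xi_{k_1}\otimes\cdots\otimes\xi_{k_j}$, and the coefficient of $\chi^\lambda$ in its mean is $\|z_\lambda\xi\|^2/f^\lambda$.
\end{proof}
\end{theorem}

Gaetz and Pierson also conjectured that the roots of $a^\alpha_{\id_k}(n)$ are less than $k$. Non-real roots do occur \cite{iskander}, so the question that remains concerns the real ones. Theorem \ref{th:positive} does not answer it, since it only involves integers $n$, and for $n<k+\alpha_1$ the polynomial need not be a character coefficient. Nor does Lemma \ref{le:stable}, whose polynomials can have roots as large as $k+\alpha_1-1$.

\begin{theorem}\label{th:roots}
Let $k\ge 1$ and $\alpha\vdash r\le k$. Then $a^\alpha_{\id_k}(n)$ is a nonnegative linear combination of the polynomials
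\[
Q_j(n)=(n+j)_j\,(n-r-j)_{k-r-j},\qquad 0\le j\le k-r.
\]
It is the zero polynomial if $\alpha=(k)$, or if $\alpha=(1^k)$ with $k$ odd. Otherwise it has degree exactly $k-r$ and is positive for all real $n>k-1$.
\begin{proof}
The $Q_j$ are monic of degree $k-r$, and their roots are integers not exceeding $k-1$. In view of Theorem \ref{th:positive}, it suffices to prove the first assertion. For integers $u\ge r$ and $p\ge0$, define
\[
G_p(u)=\frac{(n+u-r)_{u-r}}{(u+p)!}\in\R[n].
\]
Direct computation shows that
\begin{equation}\label{eq:G}
\Delta G_p=(n-r-p)G_{p+1},\qquad (u+p)G_p=G_{p-1}\quad(p\ge1).
\end{equation}
For large $n$, the partitions $\mu\prec\alpha[n]$ of size at most $k$ are those of size at most $k$ with $\alpha\prec\mu$. The strip $\alpha[n]/\mu$ consists of the contents $\mu_1,\ldots,n-r-1$ and $c-1$ for $c\in\alpha/\mu^-$. Thus Theorem \ref{th:positive} and \eqref{eq:newton} give the polynomial identity
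\begin{equation}\label{eq:poly}
a^\alpha_{\id_k}(n)=\sum_{m=r}^k\;\sum_{\alpha\prec\mu\vdash m}\frac{d^\mu}{(k-m)!}\,\Delta^{k-m}\Bigl(G_{\mu_1}(u)\prod_{c\in\alpha/\mu^-}(u+c)\Bigr)\bigg|_{u=m}.
\end{equation}

We claim the following. Let $m$ and $e$ be integers with $r\le m\le k$ and $e\ge0$, put $p=m-r+e$, and suppose $-m\le c_i\le p+1-i$ for $i\in[e]$. Then
\[
D=\Delta^{k-m}\Bigl(G_p(u)\prod_{i=1}^e(u+c_i)\Bigr)\bigg|_{u=m}
\]
is a nonnegative combination of the $Q_j$.

The claim applies to each term of \eqref{eq:poly}. Indeed, $e=|\alpha/\mu^-|$ gives $p=\mu_1$. The contents of $\alpha/\mu^-$ are distinct integers between $-m$ and $\alpha_1-1\le p-1$, and we list them in decreasing order.

We prove the claim by induction on $e$. If $m=k$, then $D$ is a nonnegative multiple of $Q_{k-r}$. If $e=0$, then \eqref{eq:G} gives $D=Q_{m-r}/(p+k)!$. Assume now that $m<k$ and $e\ge1$. Since $-m\le c_1\le p$, the factor $u+c_1$ is a convex combination of $u+p$ and $u-m$, so it suffices to treat these two factors.

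The factor $u+p$ changes $G_p$ into $G_{p-1}$. This leaves an instance of the claim with parameters $m$, $e-1$, $p-1$ and the numbers $c_2,\ldots,c_e$. For the factor $u-m$, use
\[
\Delta^{k-m}\bigl((u-m)F(u)\bigr)\big|_{u=m}=(k-m)\,\Delta^{k-m-1}F(u)\big|_{u=m+1}.
\]
This leaves a positive multiple of an instance with parameters $m+1$, $e-1$, $p$ and the same numbers. The induction hypothesis applies in both cases.
\end{proof}
\end{theorem}

The bound $k-1$ is optimal, since $a^{\varnothing}_{\id_k}(n)=\binom nk/k!$.

\section{Covariances}\label{se:cov}
In this section, $\pi$ is uniformly distributed on $\Sn$. For $\rho\vdash k$ and $x,y\in X_\rho$, let
\[
Z^\rho_{xy}=\sqrt{\frac{f^\rho}{k!}}\sum_{\sigma\in\Sym_k}R^\rho_{xy}(\sigma)N_\sigma(\pi).
\]
These are the coordinates of the vector $(N_\sigma(\pi))_{\sigma\in\Sym_k}$ in an orthonormal basis of $\R^{k!}$ that does not depend on $n$. The coordinate with $\rho=(k)$ is constant, and the others have mean zero. Following Even-Zohar \cite{EZ}, we normalise them as
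\[
\widetilde Z^\rho_{xy}=n^{|\rho^-|/2}\,Z^\rho_{xy}\Big/\binom nk.
\]

\begin{theorem}\label{th:cov}
Let $\rho,\tau\vdash k\le n$. If $(x,y)\ne(x',y')$, then $\E(Z^\rho_{xy}Z^\tau_{x'y'})=0$. Furthermore,
\begin{equation}\label{eq:cov}
\E(Z^\rho_{xy}Z^\tau_{xy})=\frac{k!}{\sqrt{f^\rho f^\tau}}\sum_{\lambda\vdash n}\frac{f^\lambda}{(n!)^2}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)W^\lambda_\tau(x)W^\lambda_\tau(y)}.
\end{equation}
For fixed $k$ and $n\to\infty$, the matrix of second moments of the $\widetilde Z^\rho_{xy}$ converges to a diagonal matrix. If $x\in K_\mu$, $y\in K_\nu$ and $r=|\rho^-|$, then
\[
\lim_{n\to\infty}\E\bigl((\widetilde Z^\rho_{xy})^2\bigr)=\frac{(k!)^3\,f^{\rho^-}}{r!\,f^\rho\,h_{\rho/\mu}\,h_{\rho/\nu}}.
\]
\begin{proof}
Applying Schur orthogonality on $\Sym_k$ to \eqref{eq:inversion}, we get
\[
Z^\rho_{xy}=\sqrt{\frac{k!}{f^\rho}}\sum_{\lambda\vdash n}\frac{f^\lambda}{n!}\sqrt{W^\lambda_\rho(x)W^\lambda_\rho(y)}\;R^\lambda_{xy}(\pi).
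\]
Schur orthogonality on $\Sn$ now gives the two exact statements.

Write $\lambda=\alpha[n]$ in \eqref{eq:cov}. The term vanishes unless $|\alpha|\le k$ and $\alpha\supseteq\rho^-\cup\tau^-$. The hook length formula gives $f^{\alpha[n]}\sim f^\alpha n^{|\alpha|}/|\alpha|!$, so by Lemma \ref{le:stable} the term is $O(n^{2k-|\alpha|})$.

If $\rho\ne\tau$, then $\rho^-\ne\tau^-$, whence $|\alpha|>(|\rho^-|+|\tau^-|)/2$. The normalised moment therefore tends to zero. If $\rho=\tau$, only $\alpha=\rho^-$ contributes to the limit. This $\alpha$ satisfies the conditions of Lemma \ref{le:stable}, which gives $W^{\alpha[n]}_{\rho/\mu}/n!\sim n^{k-r}/h_{\rho/\mu}$, and likewise for $\nu$. The stated limit follows.
\end{proof}
\end{theorem}

Thus the diagonalisation by matrix entries found in \cite{EZ} for $k\le6$ exists for every $k$, and all its eigenvalues are given by a product formula.

\section{Some examples}\label{se:examples}
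We finish by working out the smallest cases.

\begin{example}
Let $\sigma=21$ and $n\ge3$. The only nonzero partial characters of $\Sym_2$ are $\psi^{(2)}_\varnothing=1$ and the sign character $\psi^{(1,1)}_{(1,1)}$. Theorem \ref{th:mean} recovers Hultman's decomposition
\[
\av{N_{21}}=\frac{n(n-1)}4\chi^{(n)}-\frac{n+1}6\chi^{(n-1,1)}-\frac16\chi^{(n-2,1,1)}.
\]
Now let each $\gamma_i$ move one random card to a random position. Neither the statistic nor this distribution is a class function. For $\mu=(1,1)$, formula \eqref{eq:newton} gives $n^2\beta_{\gamma_i}(\lambda,\mu)=n^2-n-2$ if $\lambda=(n-1,1)$, and $n^2\beta_{\gamma_i}(\lambda,\mu)=n^2-2n-2$ if $\lambda=(n-2,1,1)$. By Theorem \ref{th:expected}, the expected number of inversions after $t$ such shuffles is
\[
\frac{n(n-1)}4-\frac{n^2-1}6\left(1-\frac{n+2}{n^2}\right)^t-\frac{(n-1)(n-2)}{12}\left(1-\frac{2n+2}{n^2}\right)^t.
\]
\end{example}

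\begin{example}
Besides the trivial character, $\Sym_3$ has three nonzero partial characters:
\[
\begin{array}{c|cccc}
 & 123 & 132,\ 213 & 231,\ 312 & 321\\ \hline
A=\psi^{(2,1)}_{(1,1)} & 1 & 1/2 & -1/2 & -1\\[3pt]
B=\psi^{(2,1)}_{(2,1)} & 1 & -1/2 & -1/2 & 1\\[3pt]
C=\psi^{(1,1,1)}_{(1,1)} & 1 & -1 & 1 & -1
\end{array}
\]
Evaluate $A$, $B$ and $C$ at $\sigma\in\Sym_3$. For $n\ge5$, Lemma \ref{le:stable} gives the six means considered by Gill \cite{gill} in a single formula:
\[
\begin{split}
\av{N_\sigma}={}&\frac16\binom n3\chi^{(n)}+(n+1)\left(\frac{(n-2)A}{24}+\frac{(n+2)B}{120}\right)\chi^{(n-1,1)}\\
&+\frac{(n+1)B}{30}\chi^{(n-2,2)}+\left(\frac{(n-3)A}{36}+\frac{(n+1)B}{60}+\frac{nC}{18}\right)\chi^{(n-2,1,1)}\\
&+\frac B{15}\chi^{(n-3,2,1)}.
\end{split}
\]
\end{example}

\begin{example}
For $k=3$, we have $h_{(2,1)/(1,1)}=24$, $h_{(2,1)/(2,1)}=120$ and $h_{(1,1,1)/(1,1)}=18$. The limiting variances in Theorem \ref{th:cov} are $\frac3{16},\frac3{80},\frac3{80},\frac3{400}$ for $\rho=(2,1)$, and $\frac13$ for $\rho=(1,1,1)$. In particular,
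\[
\operatorname{Var}N_{123}\sim\frac13\left(\frac3{16}+\frac3{400}\right)\frac1n\binom n3^2\sim\frac{13}{7200}\,n^5,
\]
in agreement with \cite{JNZ}.
\end{example}

\end{document}
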